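\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\len}{l}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\bb}{\mathbb}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Killing GCH everywhere with a real, preserving cofinalities]{Killing GCH everywhere with a single real while preserving cofinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $2\le n<\omega$ we obtain from large cardinals a model $V_1$ of $ZFC+GCH$ and a real $r$ such that $V_1[r]$ has the same cardinals and cofinalities as $V_1$ and satisfies $2^\lambda=\lambda^{+n}$ for every infinite cardinal $\lambda$. This answers a question of Friedman and Golshani.
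\end{abstract}
\maketitle

\section{Introduction}

By Easton's theorem, a cofinality-preserving forcing can make $GCH$ fail at every regular cardinal. To make it fail at the singular cardinals too, one needs large cardinals. This was first done by Foreman and Woodin \cite{FW}. Later Woodin (unpublished) and Merimovich \cite{Me} obtained models with a fixed gap, in which $2^\lambda=\lambda^{+n}$ for all $\lambda$. How close can such a model be to an inner model of $GCH$?

Shelah and Woodin \cite{SW} showed that one real can destroy $CH$ without changing cofinalities. Friedman and Golshani proved two global theorems. In \cite{FG1}, from an $H(\kappa^{+3})$-strong cardinal, they make $GCH$ fail everywhere by adding a real to a model of $GCH$. Cardinals are preserved there, but cofinalities change and the gap is not fixed. In \cite{FG2}, from a $(\kappa+4)$-strong cardinal, they obtain gap $3$ everywhere in a cofinality-preserving extension of a model of $GCH$. They ask whether $GCH$ can be killed everywhere by a single real while cofinalities are preserved. We show that it can, with any finite gap.

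\begin{theorem}\label{main}
Assume $GCH$, let $2\le n<\omega$, and suppose that $\kappa$ carries a Mitchell increasing sequence of $(\kappa+n)$-strong extenders of length $\kappa^+$. Then in a generic extension there are transitive models $V_1\subseteq V_2$ of $ZFC$, of height $\kappa$, such that:

$(a)$ $V_1$ and $V_2$ have the same cardinals and cofinalities,

$(b)$ $V_1\models GCH$,

$(c)$ $V_2\models$ ``$2^\lambda=\lambda^{+n}$ for every infinite cardinal $\lambda$'',

$(d)$ $V_2=V_1[r]$ for a real $r$.
\end{theorem}

Here $V_1[r]$ is the union of the models $L_\kappa[a,r]$, for $a\in V_1$ a set of ordinals. In fact one real serves for all further cardinal-preserving extensions.

\begin{theorem}\label{universal}
Under the same hypothesis there are a generic extension $N_0$, in which $\kappa$ is inaccessible and $2^\lambda=\lambda^{+n}$ for all infinite $\lambda<\kappa$, and a real $r\in N_0$ with the following property. Let $N$ be any outer model of $N_0$ which satisfies $ZFC$, keeps $\kappa$ inaccessible and has the same cardinals below $\kappa$. Then $V_\kappa^N=W[r]$ for a transitive model $W$ of $ZFC+GCH$ with the same cardinals and cofinalities as $V_\kappa^N$.
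\end{theorem}

\begin{remark}
The hypothesis holds if $\kappa$ is $(\kappa+n+1)$-strong (Remark \ref{solovay}), and it is the one indicated in \cite[Remark 1.2]{FG2} for $(a)$--$(c)$ alone. So the cases $n=2$ and $n=3$ strengthen the main theorems of \cite{FG1} and \cite{FG2} at no cost in large cardinals. The range of $n$ is complete, since a constant infinite gap is impossible by Patai's theorem. The degree of strength of the extenders is also the right one. By Gitik and Mitchell \cite{GM}, if $(c)$ holds and there is no sharp for an inner model with a strong cardinal, then every singular $\mu$ of uncountable cofinality has $o(\mu)\ge\mu^{+n}$ in the core model. We do not determine the exact consistency strength.
\end{remark}

Here is an outline of the proof. The model $V_2$ comes from a preparation followed by Radin forcing \cite{Ra} with interleaved collapses and Cohen forcings. This plan is due to Woodin and Cummings \cite{Cu}, and our layout of the cardinals between successive points of the Radin club follows \cite{Me}. We insert finite chains of almost disjoint codings \cite{JS}, whose generic objects we call \emph{keys}. In the preparation, a key on $\mu^+$ determines a key on $\mu^{+n}$. For successive points $\mu<\nu$ of the club, an interleaved key on $\mu^{+n+1}$, together with the collapse of $\nu$, determines the key on $\nu^+$. At a limit point $\mu$ the key on $\mu^+$ is determined by the earlier keys, by reflection. Thus, in contrast with \cite{FG1}, we need neither Jensen's limit coding nor fine structure. The first key is the real $r$.

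The step from $\mu^{+n}$ to $\mu^{+n+1}$ is supplied after the forcing. We alter a Cohen generic so that, when read along the key on $\mu^{+n}$, it spells out the next key and one arbitrary bit. The alterations lie beyond the reach of the guiding functions of the $GCH$ ground model. As a result the altered sequence is generic over that model for a second Radin forcing, which gives $V_1$, and the arbitrary bits can spell out all of $V_2$. The idea of hiding information in a perturbed Prikry-type sequence which remains generic comes from \cite{SW} and \cite{FG1}.

\section{Extender sequences}

We write $q\le p$ when $q$ is stronger. The terms $\theta$-closed and $\theta$-distributive refer to sequences of length less than $\theta$. The forcing $\Add(\theta,\chi)$ consists of the partial functions from $\chi\times\theta$ to $2$ of size less than $\theta$, and $\Col(\theta,X)={}^{<\theta}X$. We use Easton's lemma in the following form. If $\bb A$ is $\theta$-c.c.\ and $\bb B$ is $\theta$-closed, then any generic filters for them are mutually generic, $\bb A$ is $\theta$-c.c.\ after forcing with $\bb B$, and $\bb B$ is $\theta$-distributive after forcing with $\bb A$. See \cite{Cu2} for this and for the basic facts on lifting embeddings.

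Our two Radin forcings will both be built from data of the following kind.

\begin{definition}
A \emph{Radin system} consists of:
\begin{enumerate}
\item A set $P$ of \emph{points}. A point $w$ has a \emph{height} $\kappa_w$ and a \emph{length} $\len(w)\le\kappa_w^+$. There is a point $0$ of height and length $0$, and all other points have inaccessible height. We write $v<w$ for $\kappa_v<\kappa_w$, and require $P_w=\{v:v<w\}\subseteq V_{\kappa_w}$.
\item For heights $\mu<\nu$, a separative $\nu^+$-c.c.\ forcing $Q(\mu,\nu)\in H((2^\nu)^+)$, which is $(2^\mu)^+$-distributive if $\mu>0$.
\item For $w$ of positive length, $\kappa_w$-complete ultrafilters $U^w_\alpha$ on $P_w$, for $\alpha<\len(w)$, and a \emph{guiding family} $\cF_w\subseteq\prod_{v<w}Q(\kappa_v,\kappa_w)$.
\end{enumerate}
A set $X$ is \emph{$w$-large} if $X\cap P_w$ is in every $U^w_\alpha$, and \emph{$w$-positive} if $X\cap P_w$ is in some $U^w_\alpha$. For $w$ of positive length we require:
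\begin{enumerate}
\item[(R1)] In the transitive ultrapower by $U^w_\alpha$, the functions sending $v$ to $\kappa_v$, to $Q(\mu,\kappa_v)$ and to $\langle U^v_\beta:\beta<\len(v)\rangle$ represent $\kappa_w$, $Q(\mu,\kappa_w)$ and $\langle U^w_\beta:\beta<\alpha\rangle$ respectively. If $\alpha>0$ then $v\mapsto\cF_v$ represents $\cF_w$.
\item[(R2)] Any two members of $\cF_w$ are compatible on a $w$-large set. Given dense open sets $D_v\subseteq Q(\kappa_v,\kappa_w)$, some $q\in\cF_w$ has $q(v)\in D_v$ on a $w$-large set.
\end{enumerate}
\end{definition}

By (R1) the measures are \emph{normal}: if $X_s\in U^w_\alpha$ for $s\in V_{\kappa_w}$, then $\{v:\forall s\in V_{\kappa_v}\ v\in X_s\}\in U^w_\alpha$. Also $U^w_\alpha$ concentrates on points of length $0$ exactly when $\alpha=0$.

Now assume $GCH$ in $V$ and fix $n\ge2$. A \emph{$(\mu+n)$-strong extender} is a $(\mu,\mu^{+n})$-extender whose ultrapower contains $H(\mu^{+n})$. A sequence $\langle E_\alpha:\alpha<\gamma\rangle$ of these, with ultrapowers $j_\alpha:V\to M_\alpha$, is \emph{Mitchell increasing} if $\langle E_\beta:\beta<\alpha\rangle\in M_\alpha$ for all $\alpha<\gamma$. Fix $\kappa$ as in Theorem \ref{main}.

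\begin{remark}\label{solovay}
Suppose $j:V\to M\supseteq V_{\kappa+n+1}$ has critical point $\kappa$. By Solovay's argument, every $A\subseteq\kappa^{+n}$ lies in the ultrapower by a $(\kappa+n)$-strong extender. Indeed, $V$ and $M$ agree on which sets are counterexamples. Let $E$ be the $(\kappa,\kappa^{+n})$-extender derived from $j$. The factor map from $\Ult(V,E)$ to $M$ has critical point above $\kappa^{+n}$. So if there were a counterexample, there would be one in $\Ult(V,E)$, which is absurd. The required sequence can therefore be chosen recursively.
\end{remark}

\begin{definition}
The set $P$ consists of $0$ and all $w=(\mu,\lhd,\langle E_\alpha:\alpha<\gamma\rangle)$, where $\mu\le\kappa$ is inaccessible, $\lhd$ well-orders $H(\mu^+)$ in type $\mu^+$, $\gamma\le\mu^+$, and the $E_\alpha$ form a Mitchell increasing sequence of $(\mu+n)$-strong extenders. Put $\kappa_w=\mu$ and $\len(w)=\gamma$, and let $w\res\alpha$ result from cutting the sequence at $\alpha$. Fix a point $u$ of height $\kappa$ and length $\kappa^+$.
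\end{definition}

Every function from $[\mu]^{<\omega}$ to $H(\mu^{+n})$ lies in $M_\alpha$. Hence for $\beta<\alpha$,
\begin{equation}\label{abs}
M_\alpha\text{ computes }j_\beta(X)\text{ correctly for each }X\subseteq H(\mu^{+n})\text{ in }M_\alpha .
\end{equation}
Also $\lhd\in M_\alpha$, as $n\ge2$. So $w\res\alpha$ is a point in $M_\alpha$, and we put
\[U^{*w}_\alpha=\{X\subseteq P_w:w\res\alpha\in j_\alpha(X)\}.\]

For inaccessible $\mu$ let $\rho_i=\rho_i(\mu)=\mu^{+n+i}$, for $0\le i\le n$. For $\mu=0$ let $\rho_i=\aleph_{i-1}$, for $1\le i\le n$. For heights $\mu<\nu$ set
\[Q^*(\mu,\nu)=\Add(\rho_0,\rho_1)\times\Col(\rho_n,{}^{<\nu}2),\]
omitting the first factor if $\mu=0$.

For functions on the points of height less than $\mu$, ``eventually'' means ``for all $v$ with $\kappa_v$ above some fixed ordinal less than $\mu$''. We write $f\le^*f'$ if $f(v)\le f'(v)$ eventually.

\begin{lemma}\label{diag}
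If $\mu$ is inaccessible and $\bb S_v$ is $\kappa_v^+$-closed for $v\ne0$, then $\prod_{\kappa_v<\mu}\bb S_v$ is $\mu^+$-closed under $\le^*$.
\end{lemma}
\begin{proof}
Let $\langle f_i:i<\theta\rangle$ be decreasing, with $\theta\le\mu$. Take the greatest $\beta_v\le\min(\theta,\kappa_v)$ such that $\langle f_i(v):i<\beta_v\rangle$ is decreasing, and let $f(v)$ be a lower bound of this sequence. For each $i<\theta$ we have $\beta_v>i$ eventually, since $\mu$ is regular.
\end{proof}

For $w=(\mu,\lhd,\vec E)$ and $\xi<\mu^+$, let $(a^w_\xi,g^w_\xi)$ be the $\lhd$-least member of $\prod_{v<w}Q^*(\kappa_v,\mu)$ with two properties. It is $\le^*$ all the earlier ones, and if the $\xi$-th element of $\lhd$ is a sequence of dense open sets $D_v\subseteq Q^*(\kappa_v,\mu)$, then its value at each $v$ is in $D_v$. Let $\cF^*_w$ be the set of these functions. It depends only on $\mu$ and $\lhd$.

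\begin{lemma}
In $V$, the data $P$, $Q^*$, $U^*$, $\cF^*$ form a Radin system, which we call the \emph{inner system}.
\end{lemma}
\begin{proof}
The forcing $Q^*(\mu,\nu)$ is a subset of $V_\nu$, and is $\mu^{++}$-closed if $\mu>0$. Clause (R2) holds by construction. For each function $f$ in (R1), $j_\alpha(f)(w\res\alpha)$ has the required value, by \eqref{abs}. The factor map from $\Ult(V,U^{*w}_\alpha)$ to $M_\alpha$ is the identity on $H(\kappa_w^+)$, so these values are their own preimages.
\end{proof}

\section{The preparation forcing}

A \emph{key} on a regular cardinal $\theta$ is a function $k:\theta\to H(\theta)^V$, in some outer model, whose proper initial segments are in $V$. A function $y:\theta\to2$ \emph{codes} a set $z$ if, read through G\"odel pairing, it is a relation isomorphic to $\in$ on the transitive closure of $\{z\}$. If $k$ is a key on $\theta^+$, or an initial segment of one, let $S(k)$ be the set of $y\in({}^\theta2)^V$ which code an initial segment of $k$. Clearly $S(k)$ determines $k$.

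\begin{definition}
Suppose a forcing adds a key $k$ on $\theta^+$ as the union of the \emph{stems} $k^p$ of its conditions $p$. To \emph{code $k$ down} is to pass to the forcing of all $(p,s,B)\in V$ such that the new stem $s$ is a sequence of length less than $\theta$ from ${}^{<\theta}2$, $B\subseteq S(k^p)$ and $|B|<\theta$. We let $(p',s',B')\le(p,s,B)$ if $p'\le p$, $s'\supseteq s$, $B'\supseteq B$, and $s'(\xi)\not\subseteq y$ for all $y\in B$ and $\xi\in\dom(s')\setminus\dom(s)$. We say that this coding step has \emph{level} $\theta$.
\end{definition}

Any $y\notin B$ has an initial segment contained in no member of $B$. So by density the new stems form a key $k'$ on $\theta$, and
\begin{equation}\label{dec1}
S(k)=\{y\in({}^\theta2)^V:k'(\xi)\not\subseteq y\text{ for all large }\xi\}.
\end{equation}

\begin{definition}
$(1)$ For inaccessible $\mu$, the forcing $\bb K_\mu$ first adds a key $z_\mu:\mu^{+n}\to2$ by initial segments. This step has level $\mu^{+n}$. It then codes down repeatedly, ending with a key $k$ on $\mu^+$. Put $S_\mu=S(k)\subseteq{}^\mu2$.

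$(2)$ Let $\mu<\nu$ be heights, and suppose $S_\nu$ has been added. The first step of $\bb D(\mu,\nu)$ has level $\rho_n$. Its conditions are the $(g,s,B)\in V$ with $g\in\Col(\rho_n,{}^{<\nu}2)$, $s:\dom(g)\to2$, $B\subseteq S_\nu$ and $|B|<\rho_n$. An extension $(g',s',B')$ extends all three coordinates, and has $g'(\xi)\not\subseteq y$ whenever $y\in B$, $\xi\notin\dom(g)$ and $s'(\xi)=1$. The stems $s$ form a key on $\rho_n$. The forcing $\bb D(\mu,\nu)$ codes it down repeatedly, ending with a key on $\rho_1$, the \emph{bottom key}.

$(3)$ Put $\bb C(\mu,\nu)=\prod_{i=1}^n\Add(\rho_i,\nu^{+i})^V$ and $Q(\mu,\nu)=\bb D(\mu,\nu)\times\bb C(\mu,\nu)$.
\end{definition}

We call $g$ the \emph{collapse part} of a condition. It can be extended arbitrarily, by padding $s$ with zeros, so $\bb D(\mu,\nu)$ projects onto $\Col(\rho_n,{}^{<\nu}2)^V$. The generic $g$ and $s$ satisfy
\begin{equation}\label{dec2}
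S_\nu=\{y\in({}^\nu2)^V:g(\xi)\not\subseteq y\text{ for all large }\xi\text{ with }s(\xi)=1\}.
\end{equation}
These forcings are separative. In $\bb K_\mu$ and $\bb D(\mu,\nu)$, conditions with the same stems and collapse part are compatible. For the steps of level at least $\theta$, a decreasing sequence in $V$ of length less than $\theta$ has its coordinatewise union as a lower bound.

\begin{definition}
Let $\bb P_\mu$ be the Easton support iteration which forces with $\Add(\nu,\nu^{+n})$ at each inaccessible $\nu\le\mu$, using nice names. By recursion on inaccessible $\mu\le\kappa$, define in $V$
\[\bb B_\mu=\bb P_\mu\times\prod_{\nu<\mu}\bb E_\nu,\qquad \bb L_\mu=\bb B_\mu\times\bb E_\mu,\]
\[\bb E_\mu=\bb K_\mu\times\bb G_\mu\times\bb H_\mu\times\prod_{i=1}^n\Add(\mu^{+i},\mu^{+n+i}).\]
The product of the $\bb E_\nu$ is over inaccessibles and has Easton support. For a height $\nu<\mu$, let $\bb T(\nu,\mu)$ be the suborder of $\bb B_\mu$ of conditions which are trivial at all coordinates $\le\nu$. The two remaining factors are as follows.
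\begin{enumerate}
\item $\bb G_\mu$ is the product of the forcings $\bb T(\kappa_v,\mu)\times\bb C(\kappa_v,\mu)$ over all points $v$ of height less than $\mu$, ordered by $\le^*$.
\item $\bb H_\mu$ adds functions $h^\gamma_\mu:\rho_1\times\rho_0\to2$, for $\gamma<\mu^+$, and a function $\eta_\mu:\rho_1\to\rho_0$. A condition specifies fewer than $\rho_0$ values in all.
\end{enumerate}
Let $G$ be $\bb L_\kappa$-generic over $V$. In Lemma \ref{master} we will name a condition that $G$ should contain.
\end{definition}

The forcing $\bb T(\nu,\mu)$ is the usual term forcing for the tail of the iteration, times the tail of the product. It is closed up to the first inaccessible above $\nu$. The map $(l,t)\mapsto l\cup t$ is a projection from $\bb L_\nu\times\bb T(\nu,\mu)$ to $\bb B_\mu$, where $\bb L_0$ is trivial. The forcings $\bb B_\mu$, $\bb K_\mu$, $\bb G_\mu$ are subsets of $H(\mu^{+n})$, and $\bb B_\mu$ is $\mu^+$-c.c.

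Give $\bb G_\mu$ level $\mu^+$, $\bb H_\mu$ level $\rho_0$, and $\Add(\theta,\chi)$ level $\theta$. Each of these is closed up to its level, by Lemma \ref{diag} in the case of $\bb G_\mu$. Each is $\theta^+$-Knaster for every regular $\theta$ at least its level, by a $\Delta$-system argument. For $\bb G_\mu$, note that a condition mentions at most $\mu$ Cohen coordinates from $\mu^{+n}$, and that up to renaming these there are at most $\mu^+$ conditions. It follows that $\bb E_\mu$ is $\mu^+$-closed and $\bb L_\mu$ is $\rho_1$-c.c.

\begin{lemma}\label{arith}
The following hold in $V[G]$.

$(a)$ If $\mu\le\kappa$ is inaccessible in $V$, then it remains inaccessible, the cardinals $\mu^{+i}$ for $i\le2n$ are preserved, and $2^{\mu^{+i}}=\mu^{+n+i}$ for $i\le n$. Every $\mu$-sequence of ordinals lies in the extension by $\bb B_\mu$.

$(b)$ $Q(\mu,\nu)$ has size $\nu^{+n}$, and is $\nu^+$-Knaster and $\rho_1$-distributive. It preserves $\rho_1,\dots,\rho_n$, collapses $\nu$ to $\rho_n$, and forces $2^{\rho_i}=\nu^{+i}$ for $1\le i\le n$.
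\end{lemma}
\begin{proof}
For $\theta<\mu$, the preparation is a projection of the product of a forcing of size less than $\mu$ and a $\theta^+$-closed forcing. So $\mu$ remains inaccessible.

Let $\mu<\nu$ be heights and $\bb X=\bb T(\mu,\kappa)\times\bb E_\kappa$. Then $\bb X$ is $\rho_n^+$-closed and adds $S_\nu$, and $\bb L_\kappa*Q(\mu,\nu)$ is a projection of $\bb L_\mu\times(\bb X*Q(\mu,\nu))$. For $(a)$ with $\mu=\kappa$, omit $\bb X$ and $Q$.

Let $\theta$ be an infinite cardinal with $\mu\le\theta<\rho_n$, and rearrange the last forcing as $\bb Y*\bb Z$. Here $\bb Y$ consists of $\bb X$ and the parts of $\bb E_\mu$ and $Q(\mu,\nu)$ of level above $\theta$, and $\bb Z$ consists of $\bb B_\mu$ and the parts of level at most $\theta$. Then $\bb Y$ is $\theta^+$-closed. In its extension $\bb Z$ is $\theta^+$-c.c., by Easton's lemma and because the coding steps in $\bb Z$ have at most $\theta$ stems. So $\theta^+$ is preserved, and every $\theta$-sequence of ordinals has a nice $\bb Z$-name of size $\theta$, which lies in $V$.

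The conditions of $\bb Z$ come from a set in $V$ of size $\chi$, where $\chi=\theta^{+n}$ if $\theta<\rho_1$ and $\chi=\nu^{+i}$ if $\theta=\rho_i$. The $\bb Z$-generic belongs to the extension by $\bb L_\kappa*Q(\mu,\nu)$, and belongs to $V[G]$ if $\theta<\rho_1$. So $2^\theta\le\chi$ in these models, and the Cohen forcings give equality. The case $\theta=\mu$ gives the last assertion of $(a)$, and the case $\theta=\rho_0$ gives the distributivity in $(b)$.

Finally, $\bb D(\mu,\nu)$ is a union of $\nu$ sets of pairwise compatible conditions, and $\bb C(\mu,\nu)$ is $\nu^+$-Knaster since $\nu$ is inaccessible. Counting nice names in $V[G]$ gives $2^{\rho_n}\le(\nu^{+n})^\nu=\nu^{+n}$.
\end{proof}

\section{Finding generic filters}

We now build a second Radin system on the same points, in $V[G]$. Fix $w=(\mu,\lhd,\vec E)$ of positive length. Let $Z$, $\Gamma$ and $G^-$ be the generics given by $G$ for $\bb K_\mu$, $\bb G_\mu$ and $\bb B_\mu$. Note that $V[Z]$ contains no new $\mu$-sequences of elements of $V$.

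\begin{lemma}\label{dxi}
In $V[Z]$ there is a $\le^*$-decreasing sequence $\langle d^w_\xi:\xi<\mu^+\rangle$ in $\prod_{v<w}\bb D(\kappa_v,\mu)$, defined from $\lhd$ and $S_\mu$ alone, such that:

$(a)$ the collapse part of $d^w_\xi$ is eventually equal to $g^w_\zeta$ for some $\zeta\ge\xi$,

$(b)$ given dense open sets $D_v\subseteq\bb D(\kappa_v,\mu)$, some $d^w_\xi$ has $d^w_\xi(v)\in D_v$ eventually.
\end{lemma}
\begin{proof}
Every sequence of maximal antichains $A_v\subseteq\bb D(\kappa_v,\mu)$ lies in $H(\mu^+)^V$. At stage $\xi$, let $\langle A_v\rangle$ be the $\xi$-th element of $\lhd$ if that is such a sequence, and let $A_v=\{1\}$ otherwise. Let $d^w_\xi$ be the $\lhd$-least $\le^*$-lower bound of the earlier functions which satisfies $(a)$ and eventually extends a member of $A_v$. We must show that there is one.

Take $\zeta_0\ge\xi$ above the ordinals $\zeta$ used so far. Run the proof of Lemma \ref{diag} with unions as lower bounds, demanding also in the definition of $\beta_v$ that the collapse parts be contained in $g^w_{\zeta_0}(v)$. This gives a lower bound $d$ whose collapse parts are contained in those $g^w_{\zeta_0}(v)$.

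Consider the collapse conditions which are either incompatible with the collapse part of $d(v)$, or equal to the collapse part of a common extension of $d(v)$ and a member of $A_v$. They form a dense open set, and the sequence of these sets is in $V$. So for some $\zeta\ge\zeta_0$, the condition $g^w_\zeta(v)$ eventually belongs to this set, and eventually for the second reason. The witnessing extensions form the required function.
\end{proof}

Let $\cF_w$ consist of the functions $v\mapsto(d^w_\xi(v),c(v))$, where $\xi<\mu^+$ and $(t,c)\in\Gamma$.

To lift $j_\alpha$ we use $\Gamma$ together with Woodin's method of altering a Cohen generic (see \cite{Cu,Cu2}). The model $M_\alpha$ computes $\bb B_\mu$, $\bb K_\mu$ and $\bb G_\mu$ correctly. Its versions of the other factors of $\bb L_\mu$ are suborders of the true ones.

\begin{lemma}
$J_\alpha=G\cap\bb L_\mu^{M_\alpha}$ is generic over $M_\alpha$.
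\end{lemma}
\begin{proof}
A maximal antichain $A\in M_\alpha$ has size at most $\mu^{+n}$ there. So the domains of its Cohen and $\bb H_\mu$-coordinates in $\bb E_\mu$ are covered by a set $X$ of size $\mu^{+n}$ in $M_\alpha$. Restricting these coordinates of any $p\in\bb L_\mu$ to $X$ gives a condition in $M_\alpha$, because $H(\mu^{+n})\subseteq M_\alpha$. This restriction is compatible with a member of $A$, and hence so is $p$. Thus $A$ is maximal in $\bb L_\mu$.
\end{proof}

A set $Y\in[\mu^{+n}]^\mu$ in $V$ \emph{supports} $b\in\bb B_\mu$ if the name at the last stage of the $\bb P_\mu$-part of $b$ mentions only pairs in $Y\times\mu$. Any $\mu$ conditions have a common support.

Suppose $t\in\bb T(\nu,\mu)$, $X\in[\mu^{+n}]^{\nu}$, and $\dot y$ is a $\bb P_\nu$-name for a function from $X\times\nu$ to $2$. Let $t[\dot y]$ result from overwriting that last coordinate of $t$ by $\dot y$ on $X\times\nu$. This operation preserves the order. If $t'\le t[\dot y]$, then $t'$ is equivalent to $t''[\dot y]$ for some $t''\le t$: restore the original part of $t$ on $X\times\nu$. So the preimage of a dense open set under this operation is dense open, also in a product with another forcing.

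Let $\langle f_\zeta:\zeta<\mu^{+n}\rangle$ be the Cohen functions added at the last stage of $\bb P_\mu$. For a support $Y$, let $\dot y_Y\in M_\alpha$ name the function $(j_\alpha(\zeta),\delta)\mapsto f_\zeta(\delta)$ on $j_\alpha''Y\times\mu$. Let $G_\alpha$ be the upward closure in $j_\alpha(\bb B_\mu)$ of the conditions
\begin{equation}\label{lift}
l\cup j_\alpha(t)(w\res\alpha)[\dot y_Y],
\end{equation}
where $l\in J_\alpha$, $(t,c)\in\Gamma$, and $Y$ supports all values of $t$. If $Y\subseteq Y'$ then $j_\alpha''Y'\cap j_\alpha(Y)=j_\alpha''Y$, so enlarging $Y$ strengthens \eqref{lift}. Hence $G_\alpha$ is a filter.

\begin{lemma}\label{meet}
In $V[Z]$, for each $v<w$ let $\mathcal A_v$ be a family of at most $\kappa_v^{+n}$ maximal antichains of $\bb B_\mu\times Q(\kappa_v,\mu)$. Then $\mathcal A=\langle\mathcal A_v:v<w\rangle\in V$, and there is $q\in\cF_w$ with the following property. For every $\alpha<\len(w)$, each $A\in j_\alpha(\mathcal A)_{w\res\alpha}$ has a member $(b,q')$ with $b\in G_\alpha$ and $j_\alpha(q)(w\res\alpha)\le q'$.
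\end{lemma}
\begin{proof}
Work in $V[Z]$. The antichains have size at most $\mu$, so $\mathcal A\in V$. Let $Y=\{\zeta_i:i<\mu\}$ support all conditions of $\bb B_\mu$ occurring in them, and put $Y_\nu=\{\zeta_i:i<\nu\}$.

Fix $v\neq0$ and let $\nu=\kappa_v$. Say that $(t,q)\in\bb T(\nu,\mu)\times Q(\nu,\mu)$ \emph{reduces} $A$ if, for densely many $l\in\bb L_\nu$, the pair $(l\cup t,q)$ extends a member of $A$. Such pairs form a dense open set. Indeed, using the projection, we can build a maximal antichain of suitable $l$ while successively extending $(t,q)$. This is possible because $\bb L_\nu$ is $\nu^{+n+1}$-c.c.\ and the other forcing is $\nu^{+n+1}$-closed.

There are $\nu^{+n}$ nice $\bb P_\nu$-names $\dot y$ for functions from $Y_\nu\times\nu$ to $2$. Let $D_v$ be the set of $(t,q)$ such that $(t[\dot y],q)$ reduces $A$ for all these $\dot y$ and all $A\in\mathcal A_v$. By closure, $D_v$ is dense open.

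Given $(t_0,c_0)\in\bb G_\mu$, consider the $d\in\bb D(\kappa_v,\mu)$ which, together with some extension of $(t_0(v),c_0(v))$, form a member of $D_v$. These $d$ form a dense open set, so Lemma \ref{dxi}$(b)$ applies. By the genericity of $\Gamma$ over $V[Z]$, there are therefore $(t,c)\in\Gamma$ and $q=(d^w_\xi,c)\in\cF_w$ with $(t(v),q(v))\in D_v$ eventually.

This last fact is a statement in $V$ about $t$, $q$, $\mathcal A$ and $\langle Y_\nu\rangle$, since the order of $Q(\kappa_v,\mu)$ is the restriction of a relation in $V$. Apply $j_\alpha$ to it, at the point $w\res\alpha$ and the name $\dot y_Y$. For $A\in j_\alpha(\mathcal A)_{w\res\alpha}$, the genericity of $J_\alpha$ gives $l\in J_\alpha$ and $(b,q')\in A$ with
\[l\cup j_\alpha(t)(w\res\alpha)[\dot y_Y]\le b,\qquad j_\alpha(q)(w\res\alpha)\le q'.\]
Enlarge $Y$ so that it supports the values of $t$. This changes nothing on $j_\alpha(Y)$, which supports $b$. Hence $b\in G_\alpha$.
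\end{proof}

\begin{theorem}\label{outer}
Each $j_\alpha$ lifts to $j_\alpha:V[G^-]\to M_\alpha[G_\alpha]$. Let
\[U^w_\alpha=\{X\in V[G^-]:X\subseteq P_w\text{ and }w\res\alpha\in j_\alpha(X)\}.\]
In $V[G]$, the data $P$, $Q$, $U$, $\cF$ form a Radin system, the \emph{outer system}. Moreover $U^{*w}_\alpha\subseteq U^w_\alpha$, and for $y\in({}^\mu2)^V$,
\begin{equation}\label{dec3}
\{v:y\res\kappa_v\in S_{\kappa_v}\Leftrightarrow y\in S_\mu\}\text{ is $w$-large.}
\end{equation}
\end{theorem}
\begin{proof}
A maximal antichain of $j_\alpha(\bb B_\mu)$ in $M_\alpha$ has the form $j_\alpha(f)(a)$, where $a\in[\mu^{+n}]^{<\omega}$ and the values of $f$ are maximal antichains of $\bb B_\mu$. Lemma \ref{meet}, applied to $\mathcal A_v=\{f(e)\times\{1\}:e\in[\kappa_v^{+n}]^{<\omega}\}$, shows that $G_\alpha$ meets it. So $G_\alpha$ is generic. The embedding fixes conditions below stage $\mu$, and so lifts to the extension by those stages. It then sends each condition in the stage $\mu$ Cohen generic to a subset of the value of some $\dot y_Y$. So it lifts to $V[G^-]$. By Lemma \ref{arith}$(a)$, $U^w_\alpha$ is a $\mu$-complete ultrafilter in $V[G]$.

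For (R1), consider the elementary submodel $\{j_\alpha(f)(w\res\alpha):f\in V[G^-]\}$. It contains $\mu$, the sequence $\langle f_\zeta:\zeta<\mu^{+n}\rangle$, and each $f_\zeta=j_\alpha(f_\zeta)\res\mu$. So it contains every $\zeta<\mu^{+n}$, and is all of $M_\alpha[G_\alpha]$. Thus $M_\alpha[G_\alpha]$ is the ultrapower of $V[G^-]$ by $U^w_\alpha$. The functions in (R1) lie in $V[G^-]$, and $V[G]$ has no new functions from $P_w$ to $V[G^-]$. It therefore suffices to compute the data of $w\res\alpha$ in $M_\alpha[G_\alpha]$.

That model has the same $Z$ and $\Gamma$ at stage $\mu$. So it computes $S_\mu$, each $Q(\nu,\mu)$, and $\cF_w$ correctly. This also gives \eqref{dec3}. For $\beta<\alpha$, the measure $U^w_\beta$ is determined by $G_\beta$ and the action of $j_\beta$ on nice names, which lie in $H(\mu^{+n})$. By \eqref{abs} and \eqref{lift}, and since $J_\beta=J_\alpha\cap\bb L_\mu^{M_\beta}$, these too are computed correctly. This proves (R1).

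The family $\cF_w$ is $\le^*$-directed. For the rest of (R2), let $D_v$ be dense open in $V[G]$, and choose maximal antichains $A_v\subseteq D_v$. The sequence of the $A_v$ lies in $V[G^-]$. In $V[Z]$ choose $\bb B_\mu$-names $\dot A_v$ for them which are forced to be maximal antichains. Choose maximal antichains $A'_v$ of pairs $(b,q')$ such that $b$ forces $q'$ to extend a member of $\dot A_v$. Let $q$ be given by Lemma \ref{meet} for $\mathcal A_v=\{A'_v\}$. For a $w$-large set of $v$ there is $(b,q')\in A'_v$ with $b\in G^-$ and $q(v)\le q'$. For these $v$ we have $q(v)\in D_v$.
\end{proof}

\section{Definition of the forcing notion $\bb R_w$}

In this section $V$ is an arbitrary ground model with a Radin system. The results are versions of those of Radin \cite{Ra}, Mitchell \cite{Mi} and Cummings \cite{Cu}. Davis \cite{Da} also characterises genericity in the presence of interleaved forcing. We give proofs because our $Q(\mu,\nu)$ need not be closed, and may be larger than $\nu$.

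A \emph{constraint} is a pair $(A,F)$, where $A$ is a set of points and $F(v,v')\in Q(\kappa_v,\kappa_{v'})$ for pairs $v<v'$ with $\len(v')=0$. Undefined values of $F$ are read as $1$. Given $w$ of positive length, let
\[\hat F(v)=[v'\mapsto F(v,v')]_{U^w_0}\in Q(\kappa_v,\kappa_w).\]
Every member of $\prod_{v<w}Q(\kappa_v,\kappa_w)$ has the form $\hat F$. The constraint is \emph{$w$-large} if $A$ is $w$-large and some $q\in\cF_w$ has $q(v)\le\hat F(v)$ on a $w$-large set. If $\len(w)=0$, every constraint counts as $w$-large.

\begin{lemma}\label{basic}
Let $\len(w)>0$.

$(a)$ If $(A_s,F_s)$ is $w$-large for each $s\in V_{\kappa_w}$, there is a $w$-large $(A,F)$ such that, whenever $v\in A$ and $s\in V_{\kappa_v}$, we have $v\in A_s$ and $F(v,v')\le F_s(v,v')$ for all $v'\in A$ of length $0$ above $v$.

$(b)$ A $w$-large constraint is $v$-large for a $w$-large set of $v$.
\end{lemma}
\begin{proof}
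$(a)$ By distributivity and (R2) there is $q\in\cF_w$ such that, on a large set, $q(v)$ extends or is incompatible with each $\hat F_s(v)$, $s\in V_{\kappa_v}$. By normality and the first part of (R2), it extends all of them on a large set. Take $F$ with $\hat F=q$, and use normality again to find $A$. Part $(b)$ is immediate from (R1).
\end{proof}

\begin{definition}
A condition in $\bb R_w$ is a triple $p=(a,A,F)$ such that:
\begin{enumerate}
\item $a$ is a finite $<$-chain of points, beginning with $0$ and ending with $w$,
\item $(A,F)$ is a constraint on $P_w\cup\{w\}$ which is $v$-large for every $v\in a$,
\item $a\subseteq A$, and each member of $A\setminus a$ lies strictly between two consecutive members of $a$, the upper of which has positive length.
\end{enumerate}
A pair $v<v'$ from $A$ with $\len(v')=0$ is \emph{live} if no member of $a$ lies strictly between them. We let $(a',A',F')\le(a,A,F)$ if $a'\supseteq a$, $A'\subseteq A$, and $F'\le F$ on all pairs which are live in $(a',A',F')$.
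\end{definition}

For $w\ne0$ we have $|\bb R_w|\le2^{\kappa_w}$. If $v\in a^p$, then $p\res v\in\bb R_v$ is the restriction of $p$ to $P_v\cup\{v\}$. If $v$ is the penultimate member of $a^p$, we say that $p$ \emph{follows} $p\res v$. For $\len(w)>0$, $s\in\bb R_v$ and $w$-large $(A,F)$, let $s^\frown(A,F)\in\bb R_w$ be the condition which follows $s$ and uses $(A,F)$ from $v$ upwards.

\begin{definition}
Let $\sigma$, in some outer model, consist of an increasing sequence of points $\langle w_\xi:\xi\le\theta\rangle$ from $0$ to $w$ and a sequence $\langle I_\xi:\xi<\theta\rangle$. It is \emph{geometric} for $w$ if:
\begin{enumerate}
\item[(G1)] $\len(w_\xi)>0$ exactly when $\xi$ is a limit ordinal,
\item[(G2)] $I_\xi$ is $Q(\kappa_{w_\xi},\kappa_{w_{\xi+1}})$-generic over $V$,
\item[(G3)] if $\xi\le\theta$ is a limit and $(A,F)\in V$ is $w_\xi$-large, then $w_\zeta\in A$ and $F(w_\zeta,w_{\zeta+1})\in I_\zeta$ for all large $\zeta<\xi$,
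\item[(G4)] if $\xi\le\theta$ is a limit and $X\in V$ is $w_\xi$-positive, then $w_\zeta\in X$ for cofinally many $\zeta<\xi$.
\end{enumerate}
We say $\sigma$ \emph{obeys $(A,F)$ from $v$ on} if $w_\zeta\in A$ and $F(w_\zeta,w_{\zeta+1})\in I_\zeta$ whenever $\kappa_v\le\kappa_{w_\zeta}<\kappa_w$. It \emph{obeys} a condition $(a,A,F)$ if it passes through all of $a$ and obeys $(A,F)$ from $0$ on. Let $H(\sigma)$ be the set of conditions it obeys, and let $\sigma\res v$ be the part of $\sigma$ up to its point $v$.
\end{definition}

The set $H(\sigma)$ is closed upwards. By (G4) the heights of the points of $\sigma$ form a closed set.

\begin{lemma}\label{capture}
Let $\len(w)>0$ and let $D\subseteq\bb R_w$ be open. There are a $w$-large $(A,F)$ and a set $\Sigma$ such that, for all $v\in A$:

$(a)$ If $s\in\bb R_v$ and $p\in D$ extends $s^\frown(A,F)$, then $p\res v\in\Sigma$.

$(b)$ Suppose $\sigma$ is geometric for $w$, passes through $v$ and obeys $(A,F)$ from $v$ on. If $\sigma\res v$ obeys a member of $\Sigma\cap\bb R_v$, then $\sigma$ obeys some $p\in D$.

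Moreover, suppose $\len(w)=\kappa_w^+$ and $\phi:D\to\kappa_w$. Then there is a set $Y$, in $U^w_\alpha$ for all large $\alpha$, such that $p$ in $(b)$ can be chosen with $\phi(p)<\kappa_{v^*}$ for every point $v^*\in Y$ of $\sigma$ above $v$.
\end{lemma}
\begin{proof}
Write $U_\alpha=U^w_\alpha$. We first note a consequence of (R1).
\begin{itemize}
\item[$(*)$] Let $\alpha>0$, $X\in U_\alpha$, and $s_{v'}\in\bb R_{v'}$ for $v'\in X$. After shrinking $X$, all its points have positive length and there is one constraint $(A^*,F^*)$ which agrees on $P_{v'}$ with that of $s_{v'}$, for every $v'\in X$. For some $q^*\in\cF_w$, the set $A^{**}=\{v''\in A^*:q^*(v'')\le\hat F^*(v'')\}$ belongs to $U_\beta$ for all $\beta<\alpha$.
\end{itemize}
Here $(A^*,F^*)$ is the constraint represented in the ultrapower by $U_\alpha$.

By recursion on $k<\omega$ we define $q_k\in\cF_w$ and open sets $O_k(s)\subseteq Q(\kappa_v,\kappa_w)$, for $0<v<w$ and $s\in\bb R_v$. Put $q\in O_0(s)$ if $q\le\hat F^p(v)$ for some $p\in D$ following $s$. Given the sets $O_k(s)$, use distributivity and (R2) to choose $q_k$ so that, for a large set of $v$ and all $s\in\bb R_v$,
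\begin{equation}\label{decide}
q_k(v)\text{ belongs to }O_k(s)\text{ or has no extension in }O_k(s).
\end{equation}
Call $s$ \emph{$k$-good} if $q_k(v)\in O_k(s)$. Put $q\in O_{k+1}(s)$ if there are $\alpha$, a set $X\in U_\alpha$, $k$-good conditions $s_{v'}\in\bb R_{v'}$ following $s$ for $v'\in X$, and a function $f$, such that $q\le[f]_{U_0}$ and $F^{s_{v'}}(v,v'')=f(v'')$ whenever $(v,v'')$ is live in $s_{v'}$. Let $\Sigma$ be the set of conditions which are $k$-good for some $k$.

Take a large $(A^0,F^0)$ with $0\notin A^0$ such that \eqref{decide} and $\hat F^0(v)\le q_k(v)$ hold for all $k$ and all $v\in A^0$. For $s\in\bb R_v$, let $X(s,k)$ be the set of $v'$ such that some $k$-good $s'\in\bb R_{v'}$ follows $s$ and has $F^{s'}\le F^0$ on its live pairs $(v,v'')$. By normality we may shrink $A^0$ so that $X(s,k)$ is positive whenever it meets $A^0$.

\begin{claim}
Clause $(a)$ holds for $(A^0,F^0)$.
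\end{claim}
\begin{proof}
Let $v=v_m<\dots<v_0<w$ list $a^p$ from $v$ on. We show by induction that $p\res v_k$ is $k$-good. For $k=0$, the condition $\hat F^p(v_0)$ extends $q_0(v_0)$ and lies in $O_0(p\res v_0)$, so \eqref{decide} applies.

If $p\res v_k$ is $k$-good, then $X(p\res v_{k+1},k)$ contains $v_k\in A^0$, and so belongs to some $U_\alpha$. Choose witnesses $s_{v'}$. They yield a function $f$ as in the definition of $O_{k+1}$, directly if $\alpha=0$ and by $(*)$ otherwise. Then $[f]_{U_0}\in O_{k+1}(p\res v_{k+1})$ and $[f]_{U_0}\le\hat F^0(v_{k+1})$, so \eqref{decide} applies again.
\end{proof}

For each $v\in A^0$ and $k$-good $s\in\bb R_v$, fix witnesses to goodness and define a large constraint $(A_{s,k},F_{s,k})$. Below, $v''$ is \emph{admissible} for $f$ if $\len(v'')>0$ or $F^0(v,v'')\le f(v'')$. For the functions $f$ used, the admissible points form a large set, since $\hat F^0(v)\le q_k(v)\le[f]_{U_0}$.
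\begin{itemize}
\item If $k=0$, with witness $p_s\in D$, take the constraint of $p_s$, keeping only points admissible for $F^{p_s}(v,\cdot)$.
\item If $k>0$, with witnesses $\alpha,X,s_{v'},f$, and $\alpha=0$, let $A_{s,k}$ consist of the admissible points which are in $X$ or have positive length. Let $F_{s,k}$ be trivial.
\item If $k>0$ and $\alpha>0$, apply $(*)$. Let $A_{s,k}$ consist of the admissible points of $A^{**}$, the points of $X$, and the points $v''$ for which $X$ is $v''$-positive. These three sets are in $U_\beta$ for $\beta<\alpha$, $\beta=\alpha$ and $\beta>\alpha$ respectively. Let $F_{s,k}$ be $F^*$ on pairs starting in $A^{**}$, and trivial elsewhere.
\end{itemize}
Apply Lemma \ref{basic}$(a)$ to all these constraints and $(A^0,F^0)$, obtaining $(A,F)$. Clause $(a)$ still holds.

For $(b)$, suppose $\sigma\res v$ obeys a $k$-good $s$. If $k=0$, then $\sigma$ obeys $p_s$. If $k>0$, let $v'$ be the first point of $\sigma$ above $v$ in $X$, which exists by (G4). We claim that $\sigma\res v'$ obeys $s_{v'}$. If $\alpha=0$, then $v'$ is the next point after $v$ and is admissible, which suffices. If $\alpha>0$, let $v''$ be a point of $\sigma$ strictly between $v$ and $v'$. Then $v''\notin X$, and by (G4) $X$ is not $v''$-positive. So every such $v''$ is an admissible point of $A^{**}$, and the claim follows. Since $s_{v'}$ is $(k-1)$-good and $v'\in A$, we reach a member of $D$ after finitely many steps.

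For the last assertion, let $Y$ be the set of $v^*$ such that, for all $s\in V_{\kappa_{v^*}}$, the sets $X$ chosen for $s$ are $v^*$-positive, and $\phi(p_s)<\kappa_{v^*}$ if $p_s$ is defined. Only $\kappa_w$ indices $\alpha$ were chosen, so $Y\in U_\beta$ for all large $\beta$. The process just described stays below any point of $\sigma$ in $Y$ above $v$.
\end{proof}

\begin{theorem}\label{geom}
The $\bb R_w$-generic filters over $V$ are exactly the sets $H(\sigma)$ with $\sigma$ geometric for $w$, and $V[H(\sigma)]=V[\sigma]$.
\end{theorem}
\begin{proof}
Let $H$ be generic. Let the $w_\xi$ enumerate $\bigcup_{p\in H}a^p$, and let $I_\xi$ be generated by the conditions $F^p(w_\xi,w_{\xi+1})$, for $p\in H$. Any $v\in A^p$ for which $(A^p,F^p)$ is $v$-large can be added to $a^p$, after shrinking $A^p$. So (G1)--(G4) follow by density from Lemma \ref{basic}. This gives a geometric $\sigma$ with $H\subseteq H(\sigma)$. It remains to show, by induction on $\kappa_w$, that $H(\sigma)$ is generic and determines $\sigma$ whenever $\sigma$ is geometric.

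Suppose $\len(w)=0$, $w\neq0$, and let $v$ be the preceding point of $\sigma$. The conditions with penultimate point $v$ form an open set which contains $H(\sigma)$ and is equivalent to $\bb R_v\times Q(\kappa_v,\kappa_w)$. The second factor adds no subsets of the first. So $H(\sigma\res v)$ and the last filter of $\sigma$ are mutually generic, as required.

Now suppose $\len(w)>0$. Let $D$ be dense open and apply Lemma \ref{capture}. By (G3), $\sigma$ obeys $(A,F)$ from one of its points $v$ on. By $(a)$, $\Sigma\cap\bb R_v$ is dense, so it meets $H(\sigma\res v)$. By $(b)$, $H(\sigma)$ meets $D$.

\begin{claim}
If $p\in H(\sigma)$ and $v$ is a point of $\sigma$, then some $p'\le p$ in $H(\sigma)$ has $v\in a^{p'}$.
\end{claim}
\begin{proof}
We first show that $(A^p,F^p)$ is $w_\xi$-large for every limit $\xi$. The set $A^p$ is large by (G4). Take $q\in\cF_{w_\xi}$ which, on a large set, extends or is incompatible with $\hat F^p$, and take $F'$ with $\hat F'=q$. Suppose incompatibility occurs on a positive set. Then normality, (G3) and (G4) give $\zeta<\xi$ such that $F'(w_\zeta,w_{\zeta+1})$ and $F^p(w_\zeta,w_{\zeta+1})$ are incompatible members of $I_\zeta$, a contradiction.

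Now write $v=w_{\xi+m}$, with $m<\omega$ and $\xi$ zero or a limit. Add $w_\xi,\dots,w_{\xi+m}$ to $a^p$, and remove from $A^p$ all other points with heights in $[\kappa_{w_\xi},\kappa_v]$.
\end{proof}

Given $p_0,p_1\in H(\sigma)$, Lemma \ref{basic}$(a)$ gives a large $(A,F)$ stronger than both their constraints. Choose a point $v<w$ of $\sigma$, above the penultimate points of both, from which on $\sigma$ obeys $(A,F)$. By the claim we may assume $v\in a^{p_0}\cap a^{p_1}$. By induction $p_0\res v$ and $p_1\res v$ have a common extension $s$, and then $s^\frown(A,F)\le p_0,p_1$. Thus $H(\sigma)$ is upward closed, pairwise compatible and meets every dense open set, so it is a generic filter. By the claim, the sequence derived from it has the same points as $\sigma$. Its filters are generic and contained in those of $\sigma$, so it is $\sigma$.
\end{proof}

\begin{theorem}\label{structure}
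Let $\sigma$ be geometric for $w\ne0$.

$(a)$ If $v\ne0$ is a point of $\sigma$, every subset of $\kappa_v$ in $V[\sigma]$ lies in $V[\sigma\res v]$.

$(b)$ Let $\mu<\nu$ be successive heights in $\sigma$, with filter $I$. Then $V[\sigma]$ and $V[I]$ have the same cardinals in $(\mu,\nu]$. For infinite $\theta\in[\mu,\nu]$, $V[\sigma]$ satisfies $2^\theta=|(2^\theta)^{V[I]}|$.

$(c)$ If $0<\len(w)<\kappa_w^+$, then $\kappa_w$ is singular in $V[\sigma]$.

$(d)$ If $\len(w)=\kappa_w^+$, then $\kappa_w$ is inaccessible in $V[\sigma]$.
\end{theorem}
\begin{proof}
$(a)$ Use induction on $\kappa_w>\kappa_v$. If $\len(w)=0$, let $v'$ be the preceding point. By distributivity the last filter adds no nice $\bb R_{v'}$-names for subsets of $\kappa_v$, so the set lies in $V[\sigma\res v']$.

If $\len(w)>0$, let $\dot y$ name the set, and apply Lemma \ref{capture} to each $D_i=\{p:p\Vdash i\in\dot y\}$, $i<\kappa_v$. By Lemma \ref{basic}$(a)$, $\sigma$ obeys all the resulting constraints from one of its points $v'$ on, with $v<v'<w$. Then $i\in y$ if and only if $H(\sigma\res v')$ meets $\Sigma_i$. So $y\in V[\sigma\res v']$, and the induction hypothesis applies.

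$(b)$ Let $v$ be the point of height $\mu$. By $(a)$, all subsets of $\nu$ lie in $V[I][\sigma\res v]$, so we may assume $v\ne0$. The forcing $\bb R_v$ is $\mu^+$-c.c. Indeed, among $\mu^+$ conditions there are two which follow the same $s\in\bb R_{v'}$ and have compatible values $\hat F(v')$, or $F(v',v)$ if $\len(v)=0$. These two are compatible, using Lemma \ref{basic}$(a)$. By distributivity, $\bb R_v$ is still $\mu^+$-c.c.\ and of size at most $2^\mu$ in $V[I]$. Now count nice names.

$(c)$ For $\alpha<\len(w)$ let $X_\alpha$ be the set of $v$ whose length is the value at $\kappa_v$ of a fixed canonical function for $\alpha$. This set is in $U^w_\alpha$ and in no other $U^w_\beta$. List these sets as $\langle X^i:i<\kappa_w\rangle$, with repetitions. By (R1), the set of $v$ such that some $X^i$ with $i<\kappa_v$ is not $v$-positive is $w$-large. So it contains a final segment of the points of $\sigma$ below $w$. If $\kappa_w$ were regular in $V[\sigma]$, there would be arbitrarily large limit points $v<w$ of $\sigma$ below which every $X^i$, $i<\kappa_v$, is met cofinally. By (G3) all these $X^i$ would be $v$-positive, a contradiction.

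$(d)$ By $(a)$, $\kappa_w$ is a strong limit. Let $\dot f$ name a function from some $\gamma<\kappa_w$ to $\kappa_w$. For $i<\gamma$ apply Lemma \ref{capture} to the set of conditions deciding $\dot f(i)$, with $\phi_i$ giving the value decided. Choose a point $v$ of $\sigma$ from which on all the constraints are obeyed. The set $\bigcap_{i<\gamma}Y_i$ is positive, so it contains a point $v^*>v$ of $\sigma$. Each $\Sigma_i\cap\bb R_v$ is dense, and therefore $f$ is bounded by $\kappa_{v^*}$.
\end{proof}

\section{Redefining the generic sequence}

We return to our two systems, and show how to turn a geometric sequence for the outer one into many geometric sequences for the inner one.

Let $v$ be a point of height $\mu>0$ and length $\gamma<\mu^+$, and let $x:\rho_1\to2$ be a key in any outer model of $V[G]$. Define $e_{v,x}:\rho_1\times\rho_0\to2$ by
\[
e_{v,x}(\beta,\delta)=\begin{cases}
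x(\beta)&\text{if }z_\mu(\delta)=1\text{ and }\delta\ge\max(\eta_\mu(0),\eta_\mu(\beta)),\\
h^\gamma_\mu(\beta,\delta)&\text{otherwise.}
\end{cases}
\]
Thus
\begin{equation}\label{dec4}
x(\beta)=e_{v,x}(\beta,\delta)\text{ for all large }\delta\text{ with }z_\mu(\delta)=1.
\end{equation}

\begin{lemma}\label{link}
$e_{v,x}$ is $\Add(\rho_0,\rho_1)$-generic over $V$.
\end{lemma}
\begin{proof}
A maximal antichain mentions only boundedly many $\beta<\rho_1$, and the initial segments of $x$ are in $V$. So we may assume $x\in V$, and argue by density in the forcing which adds $z_\mu$, $\eta_\mu$ and $h^\gamma_\mu$.

Let $D\in V$ be dense open. Extend a given condition so that its three domains are $\epsilon$, $a$ and $a\times\epsilon$, with $0\in a$. It then decides $p=e_{v,x}\res(a\times\epsilon)$. Choose $p'\le p$ in $D$ with domain $a'\times\epsilon'$, where $a'\supseteq a$ and $\epsilon'\ge\epsilon$. Extend $z_\mu$ by zeros up to $\epsilon'$, put $\eta_\mu(\beta)=\epsilon'$ for $\beta\in a'\setminus a$, and let $h^\gamma_\mu$ agree with $p'$ outside $a\times\epsilon$. This forces $p'\subseteq e_{v,x}$.
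\end{proof}

Let $m_v$ be the restriction of $h^\gamma_\mu$ to $\rho_1\times\eta_\mu(0)$. Then $m_v\subseteq e_{v,x}$ whatever $x$ is. Call a point $w\ne0$ \emph{prepared} if for every $\xi<\kappa_w^+$ the set $\{v:a^w_\xi(v)\subseteq m_v\}$ is $w$-large in the outer system.

\begin{lemma}\label{master}
Some condition in $\bb H_\kappa$ forces that the set $A_0$ of prepared points $v<u$ with $\len(v)<\kappa_v^+$ is $u$-large, and that $u$ is prepared.
\end{lemma}
\begin{proof}
For $\alpha<\kappa^+$ let $p_\alpha=\bigcup_{\xi<\kappa^+}j_\alpha(a^u_\xi)(u\res\alpha)$. This is the union of an increasing chain of functions, each of size less than $\rho_0=\kappa^{+n}$. As $n\ge2$, all the $p_\alpha$ together have size less than $\rho_0$. Choose $\delta<\rho_0$ with $\dom(p_\alpha)\subseteq\rho_1\times\delta$ for all $\alpha$. Take the condition which says that $\eta_\kappa(0)=\delta$ and that $p_\alpha\subseteq h^\alpha_\kappa$ for every $\alpha$.

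If $G$ contains it, then $j_\alpha(a^u_\xi)(u\res\alpha)$ is contained in $m_{u\res\alpha}$ as computed in $M_\alpha[G_\alpha]$. So $u$ is prepared. In $M_\alpha[G_\alpha]$ the point $u\res\alpha$ has the same functions $a_\xi$ and the measures $U^u_\beta$, $\beta<\alpha$, so it is prepared there. Hence $A_0$ is $u$-large.
\end{proof}

Assume that $G$ contains this condition. Force over $V[G]$ with $\bb R_u$ of the outer system, below $(\{0,u\},A_0\cup\{0,u\},1)$. By Theorems \ref{geom} and \ref{structure}$(d)$ we obtain a geometric sequence $\sigma$, with points $\langle w_\xi:\xi\le\kappa\rangle$ and filters $I_\xi$. Write $\mu_\xi=\kappa_{w_\xi}$. Let $c_\xi$ be the collapse added by $I_\xi$, and let $k_\xi$ be its bottom key. Then $r=k_0$ is a function from $\omega$ to ${}^{<\omega}2$, which we regard as a real.

Let $X\subseteq\kappa\setminus\{0\}$ be any set in an outer model of $V[G][\sigma]$. For $0<\xi<\kappa$ define a key $x_\xi:\rho_1(\mu_\xi)\to2$ as follows. It takes the value $1$ at $0$ if $\xi\in X$, and at $1+\langle\beta,\delta,i\rangle$ if $k_\xi(\beta)(\delta)=i$, and nowhere else. Here $\langle\cdot,\cdot,\cdot\rangle$ is G\"odel's coding of triples.

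Let $I^*_\xi$ be the filter on $Q^*(\mu_\xi,\mu_{\xi+1})$ given by $e_{w_\xi,x_\xi}$ and $c_\xi$, and let $I^*_0$ be given by $c_0$. Let $\sigma^*$ have the points $w_\xi$ and the filters $I^*_\xi$.

\begin{lemma}\label{inner}
$\sigma^*$ is geometric over $V$ for the inner system.
\end{lemma}
\begin{proof}
Clause (G1) is unchanged, and (G4) holds because $U^{*w}_\alpha\subseteq U^w_\alpha$. Clause (G2) follows from Lemma \ref{link} and Easton's lemma.

For (G3), let $w$ be a limit point of $\sigma$, possibly $u$. Let $(A,F)\in V$ be $w$-large in the inner system, as witnessed by $(a^w_\xi,g^w_\xi)$. Since $\hat F(v)\in V_{\kappa_w}$, we have $F(v,v')=\hat F(v)$ for $U^{*w}_0$-almost all $v'$. By normality and (G3) for $\sigma$, it thus suffices to show that
\[a^w_\xi(w_\zeta)\subseteq e_{w_\zeta,x_\zeta}\quad\text{and}\quad g^w_\xi(w_\zeta)\subseteq c_\zeta\]
for all sufficiently large $w_\zeta<w$. The first inclusion holds because $w$ is prepared.

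For the second, take a constraint $(P_w,F')$ of the outer system with $\hat F'=(d^w_\xi,1)$. It is $w$-large. The collapse part of $d^w_\xi(v)$ lies in $V_{\kappa_w}$, so it equals that of $F'(v,v')$ for $U^w_0$-almost all $v'$. It eventually contains $g^w_\xi(v)$, by Lemma \ref{dxi}$(a)$. Normality and (G3) for $\sigma$ now give the inclusion.
\end{proof}

\section{Completing the proof}

We prove Theorem \ref{universal} with $N_0=V[G][\sigma]$ and $r=k_0$. Theorem \ref{main} is the case $N=N_0$.

By Theorem \ref{structure} and Lemma \ref{arith}, $\kappa$ is inaccessible in $N_0$, and the infinite cardinals of $N_0$ below $\kappa$ are
\begin{equation}\label{cards}
\aleph_0,\dots,\aleph_{n-1};\qquad \mu_\xi^{+i}\ \ (0<\xi<\kappa,\ 1\le i\le2n);\qquad\mu_\xi\ \ (\xi<\kappa\text{ a limit}),
\end{equation}
where successors are computed in $V$. The same results give $2^{\mu_\xi^{+i}}=\mu_\xi^{+n+i}$ for $\xi>0$ and $i\le n$, and $2^{\rho_i(\mu_\xi)}=\mu_{\xi+1}^{+i}$ for $1\le i\le n$. In $N_0$ the successor of $\rho_n(\mu_\xi)$ is $\mu_{\xi+1}^+$. Hence $2^\lambda=\lambda^{+n}$ holds in $N_0$ for every infinite $\lambda<\kappa$.

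Let $N$ be as in the theorem. In $N$ choose $X\subseteq\kappa\setminus\{0\}$ such that every member of $V_\kappa^N$ lies in some $L_\kappa[X\cap\xi]$, $\xi<\kappa$. Form $\sigma^*$ from $X$. By Lemma \ref{inner} and Theorem \ref{geom}, $V[\sigma^*]$ is a generic extension of $V$ by the Radin forcing of the inner system. Let
\[W=V_\kappa^{V[\sigma^*]}.\]
This is a model of $ZFC$ contained in $V_\kappa^N$.

\emph{Cardinals and $GCH$.} Over $V$, the forcing $Q^*(\mu,\nu)$ preserves $GCH$ and collapses exactly the cardinals in $(\rho_n,\nu]$. By Theorem \ref{structure}$(b)$, $W$ satisfies $GCH$ and its infinite cardinals are those listed in \eqref{cards}.

\emph{Cofinalities.} For limit $\xi<\kappa$ we have $0<\len(w_\xi)<\mu_\xi^+$. So $\mu_\xi$ is singular in $W$, by Theorem \ref{structure}$(c)$ applied to $\sigma^*\res w_\xi$. Thus every uncountable regular cardinal of $W$ is a successor cardinal, and so is regular in $N$. It follows that $W$ and $V_\kappa^N$ have the same cofinalities.

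\emph{The real.} From $r$, $\sigma^*$ and $V$ we recover $k_\xi$ by recursion on $\xi$, and for $\xi>0$ also $S_{\mu_\xi}$ and $x_\xi$. We start with $k_0=r$.
\begin{itemize}
\item Given $k_\xi$, applying \eqref{dec1} $n-1$ times gives the key which $I_\xi$ adds on $\rho_n(\mu_\xi)$. Together with $c_\xi$ it gives $S_{\mu_{\xi+1}}$, by \eqref{dec2}.
\item For limit $\xi$, by \eqref{dec3} and (G3), a function $y\in({}^{\mu_\xi}2)^V$ is in $S_{\mu_\xi}$ if and only if $y\res\mu_\zeta\in S_{\mu_\zeta}$ for all large $\zeta<\xi$.
\item Given $S_{\mu_\xi}$, we have the last key of $\bb K_{\mu_\xi}$, and then $z_{\mu_\xi}$ by \eqref{dec1}. By \eqref{dec4}, $z_{\mu_\xi}$ and $I^*_\xi$ give $x_\xi$. This gives $k_\xi$ and tells whether $\xi\in X$.
\end{itemize}
The recursion is absolute. Below a stage $\xi<\kappa$ it uses only $r$, $\sigma^*\res w_\xi$ and $(V_{\mu_\xi+\omega})^V$, and the last two are coded by a set of ordinals $a\in W$. So $X\cap\xi\in L[a,r]$, and since $\kappa$ is inaccessible, $X\cap\xi\in L_\kappa[a,r]$. Therefore $V_\kappa^N=W[r]$. This proves Theorems \ref{universal} and \ref{main}. \qed

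\medskip
\emph{Open question.} Does the consistency of $ZFC+\forall\lambda\,(2^\lambda=\lambda^{+n})$ alone imply the consistency of a pair as in Theorem \ref{main}?

\end{document}
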